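\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Zs}{\mathcal{Z}_s}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Integer cycles of finite $s$-fractional mass]{Integer cycles of finite $s$-fractional mass: approximation, compactness and a dimension-free isoperimetric inequality}
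\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $s$-fractional mass of Cicalese, Heilmann, Kubin, Onoue and Ponsiglione for closed $k$-currents in $\R^d$, for all $1\le k<d$ and $0<s<1$. We prove that a cycle of finite fractional mass is a strong limit of polyhedral cycles with integer multiplicities if and only if it bounds an integer rectifiable current. The least mass of such a current is controlled by the fractional mass of the cycle, with a constant that does not depend on $d$.

We also prove compactness in the flat norm and $\Gamma$-convergence to the classical mass as $s\to1$. The best isoperimetric constant tends to Almgren's constant, uniformly in $d$. However, in codimension at least two and for $s$ below an explicit threshold larger than $1/2$, it is not attained by round spheres.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
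\tableofcontents

\section*{Introduction}

The variational theory of the fractional perimeter \cite{CRS} rests on a few basic facts. Sets of finite fractional perimeter can be approximated by regular sets, they satisfy an isoperimetric inequality \cite{AL,FS}, bounded families are compact in $L^1_{\rm loc}$, and the classical perimeter is recovered as a $\Gamma$-limit \cite{ADPM}. Cicalese, Heilmann, Kubin, Onoue and Ponsiglione \cite{CHKOP} extended the planar fractional perimeter to oriented curves in $\R^d$. For a $k$-current $T$ with orientation $\tau$ and mass measure $\|T\|$, the corresponding functional is
\begin{equation}\label{double}
M_s(T)=\iint\frac{\langle\tau(x),\tau(y)\rangle}{|x-y|^{k-1+s}}\,d\|T\|(x)\,d\|T\|(y),\qquad 0<s<1,
\end{equation}
and it extends to currents of infinite mass through the Fourier transform.

For $k=1$ it is proved in \cite[Theorem 5.1, Corollary 5.3]{CHKOP} that closed currents of finite fractional mass are limits of polygonal curves carrying weights that tend to zero. The same paper obtains compactness in the dual of a space of sufficiently smooth forms, and the pointwise limit of $(1-s)M_s$ on regular curves. Its authors ask what the \emph{integer} currents of this theory are, whether they bound surfaces of finite area, and whether $M_s$ controls that area. They also propose to study the $\Gamma$-limit as $s\to1$ and the case $k>1$. The purpose of this paper is to settle these questions for all $k$, $d$ and $s$.

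In Theorem \ref{approx} we prove the approximation result with integer multiplicities in place of vanishing weights. A cycle $T$ of finite fractional mass is a limit of integer polyhedral cycles in the norm $M_s^{1/2}$ exactly when $T=\partial S$ for an integer rectifiable current $S$ of finite mass. It is enough for this that $T$ be a weak limit of integral cycles with bounded fractional mass. For such $T$, let $\Fill(T)$ be the least mass of $S$. In Theorem \ref{iso} we show that
\begin{equation}\label{isoineq}
\Fill(T)^{\frac{k+1-s}{k+1}}\le C_k\,s^{-\frac32(k+5)}\,(1-s)\,M_s(T),
\end{equation}
where $C_k$ depends on $k$ alone. The exponent on the left is dictated by scaling, and the factor $1-s$ is optimal. As in the classical inequality of Almgren \cite{Alm}, the ambient dimension does not appear. In Theorems \ref{compact} and \ref{gamma} we obtain compactness in the flat norm, and the equi-coercivity and $\Gamma$-convergence of $(1-s)M_s$.

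It is natural to expect that round spheres give the best constant in \eqref{isoineq}, since they do so for the classical mass \cite{Alm} and, for every $s$, among boundaries of sets \cite{AL,FS}. In Theorem \ref{limitconst} we prove that this is true in the limit $s\to1$, uniformly in $d$. For fixed $s$ it is false in general. By Theorem \ref{breaking}, if $d\ge k+2$ and $s$ is less than an explicit $s_k\in(\frac12,\frac23)$, round spheres are not even locally optimal. For curves, $s_1=4-2\sqrt3$.

The starting point of the proofs is that the fractional mass of a cycle is an average, over all scales, of its \emph{squared} fluxes through cubes of complementary dimension. These fluxes are the coefficients of a cubical approximation of the cycle. When they are integers, the inequality $|\theta|\le\theta^2$ turns a Hilbert space estimate into a bound on mass. The resulting constants grow only polynomially in $d$, which allows us to remove the dependence on $d$ by random projections.

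The closest results that we know, besides \cite{CHKOP}, are due to Caselli, Freguglia and Picenni \cite{CFP1,CFP2}. They work in codimension two with a different fractional mass, the least $H^{(1+s)/2}$ energy of a circle-valued map with prescribed Jacobian. For that functional, \cite{CFP2} contains an isoperimetric inequality, flat equi-coercivity and $\Gamma$-convergence with the scaling $(1-s)^2$, also on closed manifolds. Those results do not apply to \eqref{double}. Mihaila and Seguin \cite{MS} define a fractional measure by counting disks that meet a submanifold an odd number of times. Z\"ust \cite{Zust} and Bouafia \cite{Bou} study classes of fractional currents that are flat chains by construction.

Several of our tools come from earlier work. Integrals of squared linking numbers appear in Banchoff and Pohl \cite{BP}. Deforming a chain onto a random grid by intersecting it with the dual cubes is White's form \cite{White} of the Federer--Fleming theorem, and fillings obtained by joining approximations at successive scales are used by Young \cite{Young}. The combination of random projections with Kirszbraun's theorem is due to Johnson and Lindenstrauss \cite{JL}; see \cite{MMR} for its use on minimization problems.

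\vskip15pt
{\bf Notation.}
Throughout, $1\le k<d$, $0<s<1$, and
\[
n:=d-k,\qquad \alpha:=k-1+s,\qquad \beta:=d-\alpha=n+1-s .
\]
The volume of the unit ball of $\R^m$ is $\omega_m$, and $du$ is the uniform probability measure on $\Sp^{d-1}$. Constants $C_k$ depend only on $k$, while constants $C$ may depend on the data fixed in the proof at hand. Both may change from line to line.

The letter $I$ denotes a subset of $\{1,\dots,d\}$ with $k$ elements, and $I^c$ its complement. We write a $k$-current as $T=\sum_IT_Ie_I$ with distributional coefficients, and use the Fourier transform $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. The contraction with a vector $v$ is $\iota_v$. For $J\subset\{1,\dots,d\}$ we put $u_J:=(u_j)_{j\in J}$ and
\[
Q^J_r:=\Big\{\sum_{j\in J}t_je_j:|t_j|\le \frac r2\Big\},\qquad
\sigma_J(\eta):=\prod_{j\in J}\frac{\sin(\eta_j/2)}{\eta_j/2}.
\]

A \emph{cycle} is a compactly supported $k$-current without boundary. Rectifiable currents have integer multiplicities and finite mass $\M$. We set
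\[
\Fill(T):=\inf\{\M(S): S\text{ rectifiable with compact support},\ \partial S=T\}\in[0,\infty].
\]
We use the following classical facts.
\begin{itemize}
\item[(F1)] If $T$ is supported in a closed convex set, its fillings can be projected onto that set. Consequently the cycles with $\Fill<\infty$ supported in a closed ball form a complete space for the distance $\Fill(T-T')$. By the cone construction this distance is equivalent there to the integral flat distance. The integral cycles with mass at most $C$ form a compact subset \cite[4.2.17]{Fed}.
\item[(F2)] If $\Fill(T)<\infty$, there are integer polyhedral cycles $P_j$ with $\Fill(T-P_j)\to0$: apply \cite[4.2.22]{Fed} to a filling. If $T$ is integral, one can also require $\M(P_j)\to\M(T)$: apply \cite[4.2.21]{Fed} to $T$ and subtract the cones over the boundaries.
\item[(F3)] Integral cycles satisfy $\Fill(T)\le\gamma_*\M(T)^{(k+1)/k}$, where $\gamma_*=\gamma_*(k)$ is the constant that gives equality for round $k$-spheres \cite{Alm}.
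\end{itemize}

\section{The $s$-fractional mass of $k$-cycles and their fluxes}

\begin{definition}
For a compactly supported $k$-current $T$ we set $M_s(T):=\nu_T(\R^d)$, where
\[
d\nu_T:=(2\pi)^{-d}c_s\,|\widehat T(\xi)|^2\,|\xi|^{-\beta}\,d\xi,\qquad
c_s:=2^{\beta}\pi^{d/2}\frac{\Gamma(\beta/2)}{\Gamma(\alpha/2)} .
\]
We write $E_s:=\frac{1-s}{k\omega_k}M_s$, and we denote by $\Zs$ the space of cycles with $M_s(T)<\infty$.
\end{definition}

For $k=1$ this is the definition in \cite{CHKOP}. By \cite[Lemma 12.12]{Mat} and polarization, it agrees with \eqref{double} whenever $\iint|x-y|^{-\alpha}d\|T\|\,d\|T\|<\infty$, in particular for polyhedral chains and smooth compact submanifolds. The functional $M_s$ is invariant under isometries and is homogeneous of degree $k+1-s$ under dilations. Its square root is a norm on $\Zs$, and convergence in this norm implies weak convergence of currents.

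\begin{definition}
Let $T$ be a $k$-current, $r>0$ and $O\in O(d)$, and put $T^O:=(O^{-1})_\#T$. The \emph{fluxes} of $T$ are the distributions
\[
\theta_I^{r,O}:=T^O_I*\big(\Ha^n\llcorner Q_r^{I^c}\big).
\]
We say that $T$ has \emph{integer fluxes} if, for every $r>0$ and almost every $O$, all the $\theta^{r,O}_I$ are integer-valued locally integrable functions.
\end{definition}

Thus $\theta_I^{r,O}(x)$ is the intersection number of $T^O$ with the cube $x+Q_r^{I^c}$.

\begin{lemma}\label{integer}
If $\Fill(T)<\infty$, then $T$ has integer fluxes.
\end{lemma}

\begin{proof}
We may take $O=\mathrm{Id}$. By a linear change of variables, the flux of an oriented simplex $\Delta$ is almost everywhere equal to $\pm1$ times the characteristic function of $\Delta+Q_r^{I^c}$. So the fluxes of integer polyhedral chains lie in $L^1(\R^d;\Z)$.

If $T=\partial S$, then $T_I=\sum_{j\notin I}\pm\partial_jS_{I\cup\{j\}}$. For $j\notin I$, the derivative $\partial_j(\Ha^n\llcorner Q_r^{I^c})$ is a measure of total variation $2r^{n-1}$. Hence the total variation of the flux is at most $2nr^{n-1}\Fill(T)$. Since $L^1(\R^d;\Z)$ is closed in total variation, the claim follows from (F2).
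\end{proof}

From now on $O$ is a Haar distributed element of $O(d)$, and $\E$ denotes expectation.

\begin{lemma}\label{average}
For every cycle $T$, every $I$ and every Borel function $f\ge0$,
\[
\E\int|\widehat{T^O_I}|^2f\,d\xi=\binom{d-1}{k}^{-1}\int|\widehat T(\xi)|^2\int_{\Sp^{d-1}}|u_{I^c}|^2f(|\xi|u)\,du\,d\xi .
\]
\end{lemma}

\begin{proof}
The left-hand side equals $\int\E\big[|\langle\widehat T(\xi),Oe_I\rangle|^2f(O^{-1}\xi)\big]d\xi$. Since $\partial T=0$, the real and imaginary parts of $\widehat T(\xi)$ belong to $\Lambda_k(\xi^\perp)$. The vector $u=O^{-1}\xi/|\xi|$ is uniformly distributed, and the projection of $Oe_I$ onto $\Lambda_k(\xi^\perp)$ has squared norm $1-|u_I|^2=|u_{I^c}|^2$.

Replace $O$ by $RO$, where $R$ fixes $\xi$ and is an independent random signed permutation of an orthonormal basis of $\xi^\perp$. This changes neither $u$ nor the law of $O$. For $v,w\in\Lambda_k(\xi^\perp)$ the mean of $\langle v,Rw\rangle^2$ is $|v|^2|w|^2/\binom{d-1}k$, and the formula follows.
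\end{proof}

We measure the fluxes in two ways:
\[
N_r(T):=r^{-d}\,\E\sum_I\|\theta_I^{r,O}\|_{L^2}^2,\qquad
L_r(T):=r^{-n}\,\E\sum_I\|\theta_I^{r,O}\|_{L^1}.
\]
The flux $\theta_I^{3r,O}$ is a sum of $3^n$ translates of $\theta_I^{r,O}$, and $|\theta|\le\theta^2$ for $\theta\in\Z$. Therefore
\begin{equation}\label{key}
L_{3r}(T)\le L_r(T)\le r^kN_r(T)\qquad\text{if $T$ has integer fluxes.}
\end{equation}
The next proposition relates $N_r$ to the fractional mass. The polynomial dependence on $d$ in \eqref{sum} will be needed in Section \ref{seciso}.

\begin{proposition}\label{crofton}
For $T\in\Zs$ and $r>0$ we have
\begin{gather}
\E\|\theta_I^{r,O}\|^2_{H^{s/2}(\R^d)}\le C(d,s,r)\,M_s(T),\label{sobolev}\\
\sum_{j\ge0}(3^{-j}r)^{k+1-s}N_{3^{-j}r}(T)\le C_k\,d^{1+k/2}s^{-2}M_s(T).\label{sum}
\end{gather}
Moreover, there are constants $\kappa_s=\kappa_s(k,d)$ such that
\begin{equation}\label{identity}
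\int_0^\infty r^{k-s}N_r(T)\,dr=\kappa_sM_s(T),\qquad \lim_{s\uparrow1}\kappa_s=\frac{\omega_n}{k\,\omega_d}.
\end{equation}
\end{proposition}

\begin{proof}
The Fourier transform of $\theta_I^{r,O}$ is $r^n\sigma_{I^c}(r\xi)\widehat{T_I^O}(\xi)$. With $J=\{1,\dots,n\}$, Lemma \ref{average} gives
\begin{equation}\label{multiplier}
r^{k+1-s}N_r(T)=\frac1{c_s}\int(r|\xi|)^\beta h(r|\xi|)\,d\nu_T,\qquad
h(t):=\frac dn\int_{\Sp^{d-1}}|u_J|^2\sigma_J(tu)^2\,du .
\end{equation}
Clearly $h\le1$, and by symmetry
\[
h(t)=\frac{4d}{t^2}\int_{\Sp^{d-1}}\sin^2(tu_1/2)\,\sigma_{J\setminus\{1\}}(tu)^2\,du.
\]
The joint density of $n-1$ coordinates of $u$ is $D(1-|v|^2)^{(k-1)/2}\le D$ on the unit ball, where $D=\pi^{-(n-1)/2}\Gamma(\frac d2)/\Gamma(\frac{k+1}2)$. (For $n=1$ there is nothing to integrate and $D=1$.) Since $\int_\R\sigma_{\{1\}}^2\,d\eta_1=2\pi$, we get
\begin{equation}\label{hbound}
h(t)\le A\min\{1,t^{-n-1}\},\qquad A:=4dD(2\pi)^{n-1}\ge1 .
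\end{equation}
Repeating the computation with the additional weight $(1+|\xi|)^s$ gives \eqref{sobolev}. From $\Gamma'/\Gamma\le\log$ we have $\Gamma(d/2)/\Gamma(\beta/2)\le(d/2)^{\alpha/2}$, so that
\[
\frac A{c_s}=\frac{2^sd}{\pi^{(k+1)/2}}\,\frac{\Gamma(d/2)}{\Gamma(\beta/2)}\,\frac{\Gamma(\alpha/2)}{\Gamma((k+1)/2)}\le C_k\frac{d^{1+k/2}}s .
\]
By \eqref{hbound}, $t^\beta h(t)\le A\min\{t,t^{-s}\}$. The sum of $\min\{t,t^{-s}\}$ over a geometric progression of ratio $3$ is at most $3/s$. This proves \eqref{sum}.

Integrating \eqref{multiplier} against $dr/r$ gives the identity in \eqref{identity}, with $\kappa_s=c_s^{-1}\int_0^\infty t^{n-s}h\,dt$. By \eqref{hbound} we can pass to the limit $s\uparrow1$ in this expression. The direction of $u_J$ is uniform and independent of $|u_J|^2$, which has the Beta distribution with parameters $(\frac n2,\frac k2)$. Polar coordinates in $\R^n$ therefore give
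\[
\int_0^\infty t^{n-1}h\,dt=\frac dn\,\frac{(2\pi)^n}{n\omega_n}\int_{\Sp^{d-1}}|u_J|^{2-n}du=\frac{2^n\pi^{n/2}\,\Gamma(1+d/2)}{n\,\Gamma(1+k/2)} .
\]
Dividing by $c_1=2^n\pi^{d/2}\Gamma(n/2)/\Gamma(k/2)$ we obtain $\omega_n/(k\omega_d)$.
\end{proof}

\section{Approximation by integer polyhedral cycles}

Let $T\in\Zs$. By \eqref{sobolev}, for each $r$ the fluxes are square integrable functions of $(O,x)$. For $z\in\R^d$, the faces with direction $e_I$ of the grid $z+r\Z^d$ are centered at the points of $X_I:=z+r\Z^d+\frac r2\sum_{i\in I}e_i$. For almost every $(O,z)$ we define
\[
P_r:=O_\#\sum_I\sum_{x\in X_I}\theta_I^{r,O}(x)\,[\![x+Q_r^I]\!],
\]
where the faces are oriented by $e_I$. This is a finite sum, supported within distance $\sqrt d\,r$ of $\supp T$. We take $z$ independent of $O$ and uniformly distributed modulo $r\Z^d$. Then
\begin{equation}\label{meanmass}
\E\,\M(P_r)=L_r(T).
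\end{equation}

\begin{lemma}\label{nested}
For almost every $(O,z)$ we have $\partial P_r=0$ and $P_{3r}=\phi_\#P_r$, where $\phi$ is a $3$-Lipschitz map with $|\phi(x)-x|\le\sqrt d\,r$.
\end{lemma}

\begin{proof}
We work in the rotated coordinates and omit $O$. Let $|H|=k-1$, and for $j\notin H$ write $e_j\wedge e_H=\epsilon_je_{H\cup\{j\}}$. The equation $\partial T=0$ gives $\sum_j\epsilon_j\partial_jT_{H\cup\{j\}}=0$. Convolving with $\Ha^{n+1}\llcorner Q_r^{H^c}$ we find
\[
\sum_{j\notin H}\epsilon_j\Big(\theta^r_{H\cup\{j\}}(y-\tfrac r2e_j)-\theta^r_{H\cup\{j\}}(y+\tfrac r2e_j)\Big)=0\qquad\text{for a.e. }y.
\]
When $y+Q_r^H$ is a face of the grid, the left-hand side is its coefficient in $\partial P_r$.

Let $\varphi:\R\to\R$ be continuous, equal to $3m$ on $[3m-1,3m+1]$ and affine on $[3m+1,3m+2]$, for all $m\in\Z$. Put $\phi(x)_i:=z_i+r\varphi((x_i-z_i)/r)$. A face $y+Q^I_{3r}$ of the coarse grid is the image under $\phi$ of exactly $3^n$ faces of the fine grid, those centered at $y+rv$ with $v\in\{-1,0,1\}^{I^c}$. Their coefficients add up to $\theta_I^{3r}(y)$. The $k$-faces of the fine grid that do not arise in this way have degenerate images.
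\end{proof}

\begin{proposition}\label{strong}
For every $T\in\Zs$,
\[
\E\,M_s(P_r-T)\le C(d,s)\int\min\{1,r|\xi|\}\,d\nu_T(\xi).
\]
In particular $\E\,M_s(P_r-T)\to0$ as $r\to0$.
\end{proposition}

\begin{proof}
By scaling we assume $r=1$. Fix $O$, work in the rotated coordinates and write $P=P_1$. Then $\widehat{P_I}(\xi)=\sigma_I(\xi)\sum_{x\in X_I}\theta_I(x)e^{-ix\cdot\xi}$. This is a periodic function of $z+\frac12\sum_{i\in I}e_i$, with Fourier coefficients $\sigma_I(\xi)\widehat{\theta_I}(\xi+2\pi m)$, $m\in\Z^d$. By Parseval's identity, the mean in $z$ of $|\widehat{P_I}(\xi)-\widehat{T_I}(\xi)|^2$ is
\[
|1-\sigma_I(\xi)\sigma_{I^c}(\xi)|^2\,|\widehat{T_I}(\xi)|^2+\sigma_I(\xi)^2\sum_{m\ne0}|\widehat{\theta_I}(\xi+2\pi m)|^2 .
\]
Since $|1-\sigma_I\sigma_{I^c}|^2\le C\min\{1,|\xi|\}$, the first term gives a contribution of the required size. The integral of the second term against $|\xi|^{-\beta}$ equals $\int|\widehat{T_I}|^2\sigma_{I^c}^2W\,d\eta$, where
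\[
W(\eta):=\sum_{m\neq0}\sigma_I(\eta-2\pi m)^2\,|\eta-2\pi m|^{-\beta}.
\]
We now average over $O$. By Lemma \ref{average} it suffices to prove that
\[
a(t):=t^\beta\int_{\Sp^{d-1}}|u_{I^c}|^2\sigma_{I^c}(tu)^2\,W(tu)\,du\le C\min\{1,t\}.
\]

Let $\rho(\eta):=\min\{1,\dist(\eta,2\pi\Z^d\setminus\{0\})\}$. At most one term of $W$ has $|\eta-2\pi m|<1$. The other terms are bounded by
\[
C\,(1+|(\eta-2\pi m)_{I^c}|)^{-\beta}\prod_{i\in I}(1+|\eta_i-2\pi m_i|)^{-2},
\]
and their sum is bounded because $\beta>n$. Hence $W\le C\rho^{-\beta}$, and $a(t)\le Ct^\beta\le Ct$ for $t\le1$.

For $t\ge1$ we use
\[
|\eta_{I^c}|^2\sigma_{I^c}(\eta)^2=\sum_{j\notin I}4\sin^2(\eta_j/2)\,\sigma_{I^c\setminus\{j\}}(\eta)^2\le C\rho(\eta)^2\sum_{j\notin I}w_j(\eta),
\]
where $w_j(\eta):=\prod_{i\in I^c\setminus\{j\}}(1+\eta_i^2)^{-1}$. It follows that
\[
a(t)\le Ct^{\beta-2}\sum_{j\notin I}\int_{\Sp^{d-1}}(w_j\rho^{2-\beta})(tu)\,du .
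\]
The factor $\rho^{2-\beta}$ can be dropped at the cost of a constant. Indeed, it equals $1$ outside the balls $B_1(2\pi m)$. If $\partial B_t$ meets one of these balls, then, since $\beta-2<d-1$,
\[
\int_{\partial B_t\cap B_1(2\pi m)}\rho^{2-\beta}\,d\Ha^{d-1}\le C\le C'\,\Ha^{d-1}\big(\partial B_t\cap B_2(2\pi m)\big).
\]
The balls $B_2(2\pi m)$ are disjoint, and on each of them $\sup w_j\le C\inf w_j$. Finally, $\int w_j(tu)\,du\le Ct^{1-n}$, because $n-1$ coordinates of $u$ have a bounded joint density. Therefore $a(t)\le Ct^{\beta-1-n}=Ct^{-s}\le C$.
\end{proof}

For integer fluxes we obtain a deformation theorem in which the fractional mass takes the place of the mass.

\begin{proposition}[Fractional deformation theorem]\label{deform}
There is a constant $K=K(d,s)=C_kd^{(k+3)/2}s^{-3}\ge1$ with the following property. If $T\in\Zs$ has integer fluxes and $r>0$, then $T=P+\partial S$ with
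\[
\M(P)\le Kr^{s-1}E_s(T),\qquad \M(S)\le Kr^{s}E_s(T).
\]
Here $P$ is a cycle made of $k$-faces of a cubical grid of side $r$ with integer coefficients, $S$ is rectifiable, and both are supported within distance $2\sqrt d\,r$ of $\supp T$.
\end{proposition}

\begin{proof}
Let $r_j:=3^{-j}r$. By \eqref{key} and \eqref{sum},
\[
\frac{r^{1-s}L_r(T)}{1-3^{s-1}}\le\sum_{j\ge0}r_j^{1-s}L_{r_j}(T)\le C_kd^{1+k/2}s^{-2}M_s(T).
\]
Since $1-3^{s-1}\le(1-s)\log3$, we have
\begin{equation}\label{Lbound}
L_r(T)\le C_kd^{1+k/2}s^{-2}\,r^{s-1}E_s(T)\qquad\text{for every }r>0.
\end{equation}
Take $z$ uniform in $[0,r)^d$ and use the same pair $(O,z)$ at all the scales $r_j$. Almost surely all the $P_{r_j}$ have integer coefficients. By Lemma \ref{nested} and the homotopy formula \cite[4.1.9]{Fed}, for $j\ge1$ there are rectifiable currents $S_j$, supported within distance $2\sqrt d\,r_j$ of $\supp T$, such that
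\[
P_{r_j}-P_{r_{j-1}}=\partial S_j,\qquad\M(S_j)\le3^k\sqrt d\,r_j\,\M(P_{r_j}).
\]
By \eqref{meanmass} and \eqref{Lbound},
\[
\E\sum_{j\ge1}\M(S_j)\le C_kd^{(k+3)/2}s^{-2}E_s(T)\sum_{j\ge1}r_j^s\le C_kd^{(k+3)/2}s^{-3}r^sE_s(T).
\]
So almost surely $S:=\sum_jS_j$ converges in mass, and $\Fill(P_r+\partial S-P_{r_j})\to0$. By Proposition \ref{strong}, a subsequence of $P_{r_j}$ converges almost surely to $T$ in the norm $M_s^{1/2}$. Hence $T=P_r+\partial S$ almost surely. By Markov's inequality there is a pair $(O,z)$ for which, in addition, $\M(P_r)$ and $\sum_j\M(S_j)$ are both at most three times their means.
\end{proof}

\begin{theorem}[Approximation]\label{approx}
For $T\in\Zs$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $T$ is a weak limit of integral cycles $T_j$ with $\sup_jM_s(T_j)<\infty$.
\item[(ii)] $T$ has integer fluxes.
\item[(iii)] $T$ is the boundary of a compactly supported rectifiable current.
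\item[(iv)] There are integer polyhedral cycles $T_j$, supported within distance $1/j$ of $\supp T$, such that $M_s(T_j-T)\to0$ and $\Fill(T_j-T)\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (iv) implies (i), and (iii) implies (ii) by Lemma \ref{integer}. If (ii) holds, Proposition \ref{deform} gives (iii), because $P$ bounds a cone. It also gives (iv), with a subsequence of the cycles $P_{r_j}$ used in its proof.

Assume (i) and fix $r$. For every $O$ the fluxes of $T_j$ converge to those of $T$ as distributions. By \eqref{sobolev} and Fatou's lemma, for almost every $O$ a subsequence of them is bounded in $H^{s/2}(\R^d)$, and so converges in $L^2_{\rm loc}$ by Rellich's theorem. They are integer-valued by Lemma \ref{integer}, and hence so are their limits. This proves (ii).
\end{proof}

\begin{definition}
We denote by $\I_s=\I_s(\R^d)$ the group of all $T\in\Zs$ that satisfy the conditions of Theorem \ref{approx}.
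\end{definition}

In \cite{CHKOP} it is suggested to define integer cycles as weak limits of integer polyhedral cycles whose fractional masses converge to that of the limit. This condition lies between (iv) and (i), so it defines exactly $\I_s$.

\begin{remark}
Proposition \ref{strong} also extends the weighted approximation of \cite[Corollary 5.3]{CHKOP} to all $k$. It shows that every $T\in\Zs$ is a strong limit of real cubical cycles. The cycles carried by a given finite set of faces form a finite-dimensional space spanned by integer cycles. By rounding coefficients and a diagonal argument, for any $\delta_j\downarrow0$ there are integer polyhedral cycles $T_j$ with $M_s(\delta_jT_j-T)\to0$.
\end{remark}

\section{Compactness and the fractional isoperimetric inequality}\label{seciso}

\begin{theorem}[Compactness]\label{compact}
For all $R,\lambda>0$, the set of $T\in\I_s$ with $\supp T\subset\overline B_R$ and $M_s(T)\le\lambda$ is compact for the distance $\Fill(T-T')$, and hence in the flat norm.
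\end{theorem}

\begin{proof}
By Proposition \ref{deform}, for every $r$ this set lies within distance $Cr^s$ of a set of integral cycles with bounded masses and supports. By (F1) it is totally bounded, and it lies in a complete space. It is closed, because $\Fill(T_j-T)\to0$ implies $\widehat{T_j}\to\widehat T$ pointwise, and then $M_s(T)\le\liminf_jM_s(T_j)$ by Fatou's lemma.
\end{proof}

We turn to \eqref{isoineq}. To remove the dependence on $d$ we need to know how $M_s$ behaves under random linear maps.

\begin{lemma}\label{gauss}
Let $T$ be a polyhedral cycle in $\R^d$ and let $m\ge4k$. Let $G$ be an $m\times d$ matrix with independent centered Gaussian entries of variance $1/m$. Then
\[
\E\,M_s(G_\#T)\le(1+C_k/m)\,M_s(T).
\]
\end{lemma}

\begin{proof}
Let $e$ be a unit vector and $\mu:=\E|Ge|^{-\alpha}$. The moments of the $\chi^2$ distribution and Jensen's inequality give
\[
\E|Ge|^{2-\alpha}=\Big(1-\frac\alpha m\Big)\mu,\qquad \mu\le\E|Ge|^{-2k}=\prod_{i=1}^k\Big(1-\frac{2i}m\Big)^{-1}\le1+\frac{C_k}m .
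\]
For $l$-vectors $v,w$, expanding in minors gives $\E\langle Gv,Gw\rangle=l!\binom ml m^{-l}\langle v,w\rangle$.

Decompose two unit $k$-vectors as $\tau=\tau_0+e\wedge\iota_e\tau$ and $\tau'=\tau_0'+e\wedge\iota_e\tau'$, with $\tau_0,\tau_0'\in\Lambda_k(e^\perp)$. The vector $Ge$ is independent of the restriction of $G$ to $e^\perp$. The mixed terms in $\langle G\tau,G\tau'\rangle$ are odd in $Ge$. The term that contains $Ge$ twice is $|Ge|^2\langle\Pi G\iota_e\tau,\Pi G\iota_e\tau'\rangle$, where $\Pi$ is the projection onto $(Ge)^\perp$. With $b:=\prod_{i=1}^{k-1}(1-i/m)\le1$ we obtain
\begin{align*}
\E\frac{\langle G\tau,G\tau'\rangle}{|Ge|^\alpha}
&=b\mu\langle\tau_0,\tau_0'\rangle+b\,\E|Ge|^{2-\alpha}\langle\iota_e\tau,\iota_e\tau'\rangle\\
&=b\mu\Big(\langle\tau,\tau'\rangle-\frac\alpha m\langle\iota_e\tau,\iota_e\tau'\rangle\Big).
\end{align*}
We apply this with $\tau=\tau(x)$, $\tau'=\tau(y)$ and $e=(x-y)/|x-y|$.

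Since $\partial T=0$, every smooth vector field $X$ satisfies
\[
\iint\sum_{i,j}\partial_iX_j(x-y)\,\langle\iota_{e_i}\tau(x),\iota_{e_j}\tau(y)\rangle\,d\|T\|\,d\|T\|=0.
\]
Take $X(v)=v(|v|^2+\delta)^{-\alpha/2}$ and let $\delta\downarrow0$. By dominated convergence and the identity $\sum_i\langle\iota_{e_i}\tau,\iota_{e_i}\tau'\rangle=k\langle\tau,\tau'\rangle$, we get
\[
\alpha\iint\frac{\langle\iota_e\tau(x),\iota_e\tau(y)\rangle}{|x-y|^\alpha}\,d\|T\|\,d\|T\|=kM_s(T).
\]
By the Cauchy--Schwarz inequality, $\E\big[|G\tau||G\tau'||Ge|^{-\alpha}\big]$ is bounded. So Fubini's theorem applies, and
\[
\E\,M_s(G_\#T)=\iint\E\frac{\langle G\tau(x),G\tau(y)\rangle}{|Gx-Gy|^\alpha}\,d\|T\|\,d\|T\|=b\mu\Big(1-\frac km\Big)M_s(T).\qedhere
\]
\end{proof}

Let $p:=\frac{k+1}{k+1-s}\in(1,2)$, and let $\gamma_{s,d}$ be the least constant such that
\[
\Fill(T)\le\gamma_{s,d}\,E_s(T)^p\qquad\text{for all }T\in\I_s(\R^d).
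\]
Both sides scale in the same way under dilations. By Theorem \ref{approx}(iv), $\gamma_{s,d}$ is therefore the supremum of $\Fill(T)$ over integer polyhedral cycles with $E_s(T)=1$. By \eqref{double} and (F1), it is nondecreasing in $d$.

\begin{theorem}[Fractional isoperimetric inequality]\label{iso}
For all $d>k$, $s\in(0,1)$ and $T\in\I_s(\R^d)$,
\[
\Fill(T)^{\frac{k+1-s}{k+1}}\le C_k\,s^{-\frac32(k+5)}(1-s)M_s(T).
\]
Moreover, there is an integer $m_0=\lceil C_ks^{-3}\rceil$ such that
\begin{equation}\label{uniform}
1+\sup_d\gamma_{s,d}\le(1+C_km^{-1/4})(1+\gamma_{s,m})\qquad\text{for all }m\ge m_0 .
\end{equation}
\end{theorem}

\begin{proof}
Step 1: {\it A bound that is polynomial in the dimension.}
Let $E_s(T)=1$, and apply Proposition \ref{deform} with $r^{k+1-s}>K$. Then $\M(P)<r^k$, which forces $P=0$. Hence $\Fill(T)\le Kr^s$ for all such $r$, and
\begin{equation}\label{poly}
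\gamma_{s,d}\le K(d,s)^p .
\end{equation}

\noindent Step 2: {\it Halving the dimension.}
Let $m\ge m_0$ and $\e:=m^{-1/4}$. Let $T$ be an integer polyhedral cycle in $\R^{2m}$ with $E_s(T)=1$. We apply Proposition \ref{deform} with $r=(\e/K)^{1/s}$, where $K=K(2m,s)$. Then $T=P+\partial S$ with $\M(S)\le\e$, and $P$ has at most $N:=r^{-k-1}$ faces. Since $s^{-3}\le m$,
\[
\log N=\frac{k+1}s\log\frac K\e\le C_km^{1/3}\log m .
\]
The differences between points of two given faces lie in a linear subspace of dimension $2k+1$. So $\supp P-\supp P$ is covered by at most $N^2$ such subspaces.

Let $G:\R^{2m}\to\R^m$ be as in Lemma \ref{gauss}. By \cite[Theorem II.13]{DS}, for a fixed subspace $V$ of dimension $l\le m$, each of the events
\[
\min_{v\in V,\ |v|=1}|Gv|<1-\sqrt{l/m}-\e,\qquad\|G\|>1+\sqrt2+\e
\]
has probability at most $e^{-m\e^2/2}=e^{-\sqrt m/2}$. If the constant in $m_0$ is large enough, then $(N^2+1)e^{-\sqrt m/2}\le\e$ and $\sqrt{(2k+1)/m}\le\e\le\frac14$. Thus, with probability at least $1-\e$,
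\begin{equation}\label{good}
\|G\|\le3\qquad\text{and}\qquad|Gx-Gy|\ge(1-2\e)|x-y|\quad\text{for all }x,y\in\supp P .
\end{equation}
Since $M_s\ge0$, Lemma \ref{gauss} provides a matrix $G$ that satisfies \eqref{good} and
\[
E_s(G_\#T)\le\frac{1+C_k/m}{1-\e}\le1+C_k\e.
\]
By Kirszbraun's theorem \cite[2.10.43]{Fed} there is a $(1-2\e)^{-1}$-Lipschitz map $f:\R^m\to\R^{2m}$ such that $f\circ G$ is the identity on $\supp P$. It sends fillings of $G_\#P=G_\#T-\partial G_\#S$ to fillings of $P$. Therefore
\[
\Fill(T)\le\e+\Fill(P)\le\e+(1-2\e)^{-k-1}\Big(\gamma_{s,m}(1+C_k\e)^p+3^{k+1}\e\Big).
\]
Taking the supremum over $T$ gives $1+\gamma_{s,2m}\le(1+C_km^{-1/4})(1+\gamma_{s,m})$.

\noindent Step 3: {\it Iteration.}
We apply Step 2 to $m,2m,4m,\dots$. Since $\sum_j(2^jm)^{-1/4}\le7m^{-1/4}$ and $\gamma_{s,d}$ is monotone in $d$, we obtain \eqref{uniform}. With $m=m_0$ and \eqref{poly}, this gives
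\[
\sup_d\gamma_{s,d}^{1/p}\le C_kK(m_0,s)\le C_ks^{-\frac32(k+3)-3},
\]
which is the stated inequality.
\end{proof}

\begin{remark}
The Plateau problem has a solution for every boundary datum $T\in\I_s$. Indeed, if $S_j$ is a minimizing sequence of fillings in a fixed ball, the currents $S_j-S_1$ are integral, have no boundary and have bounded mass, so the Federer--Fleming compactness theorem applies.
\end{remark}

\begin{remark}
For $n\ge2$ the fractional mass gives no control on the flat norm of real cycles. Let $0\le\chi\in C_c^\infty(\R^d)$ with $\int\chi=2$, and let $T_\lambda:=\partial\big(\chi\cos(\lambda x_1)\,e_1\wedge\dots\wedge e_{k+1}\big)$. As $\lambda\to\infty$ we have $M_s(T_\lambda)=O(\lambda^{1+s-n})\to0$. On the other hand, the value of $T_\lambda$ on the form $\lambda^{-1}\sin(\lambda x_1)\,dx_2\wedge\dots\wedge dx_{k+1}$ tends to $1$.
\end{remark}

\section{Asymptotic behavior of the $s$-fractional mass of integer cycles as $s\uparrow1$}

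In this section $d$ is fixed. We prove the lower bound in a localized form, which will be used again in Section \ref{secbest}.

\begin{lemma}\label{liminf}
Let $s_j\to1$ and $T_j\in\I_{s_j}$. Let $U$ be open, and let $x_j^1,\dots,x_j^N$ be points such that, for each $j$, the sets $x_j^a+U$ are pairwise disjoint. Assume that the translates of $T_j$ by $-x_j^a$ converge weakly to rectifiable currents $T^a$. Then
\[
\sum_{a=1}^N\|T^a\|(U)\le\liminf_{j\to\infty}E_{s_j}(T_j).
\]
\end{lemma}

\begin{proof}
Put $q:=\omega_k\omega_n/\omega_d$. Kubota's formula, applied to a unit $k$-cube, says that $\E\sum_I|\langle\tau,Oe_I\rangle|=q$ for every unit simple $k$-vector $\tau$. For $V$ open let $L_r(T;V):=r^{-n}\E\sum_I|\theta_I^{r,O}|(O^{-1}V)$, where $|\cdot|$ is the total variation. The total variation on an open set is lower semicontinuous under distributional convergence, and $r^{-n}\theta_I^{r,O}\to T_I^O$ as $r\to0$. Hence Fatou's lemma gives
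\begin{equation}\label{lsc}
\liminf_{j\to\infty}L_r(T_j)\ge\sum_aL_r(T^a;U),\qquad\liminf_{r\to0}L_r(T^a;U)\ge q\,\|T^a\|(U).
\end{equation}
For $T\in\I_s$ and $\rho>0$, by \eqref{identity} and both inequalities in \eqref{key},
\[
k\omega_k\kappa_sE_s(T)\ge(1-s)\int_0^\rho r^{-s}L_r(T)\,dr\ge\frac{1-s}{1-3^{s-1}}\int_{\rho/3}^\rho r^{-s}L_r(T)\,dr .
\]
Since $k\omega_k\kappa_s\to q$, the first inequality in \eqref{lsc} and Fatou's lemma yield
\[
q\liminf_{j\to\infty}E_{s_j}(T_j)\ge\frac1{\log3}\int_{1/3}^1\sum_aL_{\rho t}(T^a;U)\,\frac{dt}t .
\]
We let $\rho\to0$ and use the second inequality in \eqref{lsc}.
\end{proof}

\begin{theorem}[Equi-coercivity and $\Gamma$-convergence]\label{gamma}
Let $s_j\to1$.
\begin{itemize}
\item[(i)] If $T_j\in\I_{s_j}$ have equibounded supports and $\sup_jE_{s_j}(T_j)<\infty$, then $\Fill(T_j-T)\to0$ along a subsequence, for some integral cycle $T$.
\item[(ii)] If $T_j\in\I_{s_j}$ converge weakly to a cycle $T$ and $\liminf_jE_{s_j}(T_j)<\infty$, then $T$ is integral and $\M(T)\le\liminf_jE_{s_j}(T_j)$.
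\item[(iii)] For every integral cycle $T$ there are integer polyhedral cycles $T_j$ with $\Fill(T_j-T)\to0$ and $E_{s_j}(T_j)\to\M(T)$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $E_{s_j}(T_j)$ is bounded. We apply Proposition \ref{deform} with $r=1-s_j$, so that $r^{s_j-1}\to1$ and $r^{s_j}\to0$. We obtain integer polyhedral cycles $P_j$, supported within distance $o(1)$ of $\supp T_j$, such that
\begin{equation}\label{replace}
\sup_j\M(P_j)<\infty,\qquad\Fill(T_j-P_j)\to0 .
\end{equation}
Now (i) follows from (F1). In (ii), along a subsequence with bounded energies, $P_j\to T$ weakly. So $T$ is integral by the Federer--Fleming closure theorem, and Lemma \ref{liminf} applies with $N=1$ and $U=\R^d$.

For (iii) we first reduce to multiplicity one, as in \cite{ABO}. By (F2) it is enough to approximate $T=\sum_i[\![\Delta_i]\!]$, where the $\Delta_i$ are finitely many oriented simplices, possibly repeated, with $\sum_i\Ha^k(\Delta_i)=\M(T)$. One after another, replace each $\Delta_i$ by the cone over its boundary. Choose the vertex close to the barycenter of $\Delta_i$, outside the plane of $\Delta_i$ and outside the planes of all the simplices already produced. We obtain a cycle $T'=\sum_l[\![\Delta_l']\!]$ whose simplices lie in pairwise distinct $k$-planes. Both $\Fill(T'-T)$ and $|\sum_l\Ha^k(\Delta_l')-\M(T)|$ can be made arbitrarily small.

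Let $R$ be the diameter of $\supp T'$. For $x\in\supp T'$ the quantity
\[
\frac{1-s}{k\omega_k}\int_{\Delta_l'}|x-y|^{-\alpha}\,d\Ha^k(y)
\]
is at most $R^{1-s}$, and it tends to $0$ as $s\uparrow1$ if $x\notin\Delta_l'$. Distinct simplices meet in $\Ha^k$-null sets. Hence \eqref{double} and dominated convergence give $\limsup_{s\uparrow1}E_s(T')\le\sum_l\Ha^k(\Delta'_l)$. A diagonal argument and (ii) complete the proof.
\end{proof}

\section{The best isoperimetric constant}\label{secbest}

\begin{theorem}\label{limitconst}
As $s\uparrow1$, the constant $\gamma_{s,d}$ converges to Almgren's constant $\gamma_*$, uniformly in $d>k$.
\end{theorem}

\begin{proof}
Theorem \ref{gamma}(iii), applied to a round sphere, gives $\liminf_{s\uparrow1}\gamma_{s,k+1}\ge\gamma_*$. By monotonicity in $d$ and \eqref{uniform}, it remains to prove that $\limsup_{s\uparrow1}\gamma_{s,d}\le\gamma_*$ for each fixed $d$. Choose $s_j\to1$ and $T_j\in\I_{s_j}$ such that $E_{s_j}(T_j)=1$ and $\Fill(T_j)$ tends to this upper limit. Let $P_j$ be as in \eqref{replace}. The supports need not be equibounded, so we use a concentration-compactness argument. The constants $C$ below do not depend on $j$, $R$ or $N$.

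Fix a large $R$. By slicing and averaging over translations, for each $j$ there is a grid of open cubes $Q$ of side $R$, whose boundaries are $\|P_j\|$-null, such that
\[
\sum_Q\M\big(\partial(P_j\llcorner Q)\big)+\sum_Q\|P_j\|\big(\{x\in Q:\dist(x,\partial Q)<1\}\big)\le\frac CR .
\]
There are integral currents $A_Q$, supported in $\overline Q$, with $\partial A_Q=\partial(P_j\llcorner Q)$ and $\sum_Q\M(A_Q)\le C/R$. For $k\ge2$ this follows from (F3) in dimension $k-1$. For $k=1$ the boundaries vanish when $C/R<1$, and we take $A_Q=0$. The currents $Z_Q:=P_j\llcorner Q-A_Q$ and $\sum_QA_Q$ are cycles, and their sum is $P_j$.

List the $Z_Q$ in order of decreasing mass as $Z_j^1,Z_j^2,\dots$. Their total mass is bounded, so $\M(Z_j^a)\le C/a$. By (F3), for every $N$,
\begin{equation}\label{split}
\Fill(P_j)\le\sum_{a\le N}\Fill(Z_j^a)+CN^{-1/k}+\frac CR .
\end{equation}
For each $a\le N$, translate the cube of $Z_j^a$ onto $U:=(0,R)^d$. Along a subsequence, the translates of $Z_j^a$ converge in the distance $\Fill$ to an integral cycle $Z^a$. The corresponding translates of $P_j$, and hence those of $T_j$, converge weakly to a rectifiable current $T^a$.

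Inside $U$, the difference $T^a-Z^a$ is the limit of the translates of the corresponding $A_Q$. In the open $1$-neighborhood of $\partial U$, the translates of $Z_j^1,\dots,Z_j^N$ have total mass at most $C/R$. By lower semicontinuity of the mass and Lemma \ref{liminf},
\[
\sum_{a\le N}\M(Z^a)\le\sum_{a\le N}\|T^a\|(U)+\frac CR\le1+\frac CR .
\]
We pass to the limit in \eqref{split} and apply (F3) to each $Z^a$. This gives
\[
\lim_{j\to\infty}\Fill(T_j)\le\gamma_*\Big(1+\frac CR\Big)^{\frac{k+1}k}+CN^{-1/k}+\frac CR .
\]
Letting $N,R\to\infty$ concludes the proof.
\end{proof}

We now show that the exact analogue of Almgren's theorem fails.

\begin{theorem}\label{breaking}
Let $d\ge k+2$ and
\[
0<s<s_k:=\tfrac12\Big(3k+5-\sqrt{9k^2+22k+17}\Big).
\]
Then there are embedded $k$-spheres, arbitrarily close in $C^\infty$ to the round one, for which the ratio $\Fill/E_s^{\,p}$ is strictly larger than for the round sphere. In particular this happens for all $s\le\frac12$.
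\end{theorem}

\begin{proof}
We may assume $d=k+2$. Let $B$ be the unit ball of $\R^{k+1}$ and $\Sigma:=\partial B$. Let $v(x):=cx_1x_2$, with $c$ chosen so that $v^2$ has mean $1$ on $\Sigma$. Let $T_\e$ be the image of $[\![\Sigma]\!]$ under $x\mapsto(x,\e v(x))$.

\noindent Step 1: {\it The filling volume.}
Since $v$ is harmonic, for small $\e$ the unit vector field $\big(-\e\nabla v,\sqrt{1-\e^2|\nabla v|^2}\big)$ is divergence-free near $\overline B\times\R$. Its flux through any filling of $T_\e$ in this convex set equals its flux through the graph of $\e v$ over $B$. We have $\int_B|\nabla v|^2=2\int_\Sigma v^2=2(k+1)\omega_{k+1}$ and $\Fill(T_0)=\omega_{k+1}$. So, by (F1),
\begin{equation}\label{fillvar}
\Fill(T_\e)\ge\int_B\Big(\e^2|\nabla v|^2+\sqrt{1-\e^2|\nabla v|^2}\Big)dx=\Fill(T_0)\big(1+(k+1)\e^2+O(\e^4)\big).
\end{equation}

\noindent Step 2: {\it The fractional mass.}
The orientation of $\Sigma$ is $\tau=*x$, and its push-forward is $\tau+\e\,e_{k+2}\wedge\iota_{\nabla v}\tau$. Up to a fixed sign, $\iota_{\nabla v}\tau$ is the Hodge dual of $V:=x\wedge\nabla v$. With $b:=\alpha/2$, formula \eqref{double} becomes
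\[
M_s(T_\e)=\int_\Sigma\int_\Sigma\frac{x\cdot y+\e^2\langle V(x),V(y)\rangle}{\big(|x-y|^2+\e^2(v(x)-v(y))^2\big)^b}\,d\Ha^k\,d\Ha^k .
\]
Since $v$ is Lipschitz on $\Sigma$, we can expand in $\e^2$ under the integral. The coefficient of $\e^2$ is
\begin{equation}\label{second}
\int_\Sigma\int_\Sigma\Big(\langle V(x),V(y)\rangle-b\,(x\cdot y)\frac{(v(x)-v(y))^2}{|x-y|^2}\Big)\frac{d\Ha^k\,d\Ha^k}{|x-y|^{2b}} .
\end{equation}

Put $t:=x\cdot y$ and $g(t):=((k+1)t^2-1)/k$. By the Funk--Hecke formula, the eigenvalues $\lambda_0,\lambda_1,\lambda_2$ of the kernel $|x-y|^{-2b}$ on spherical harmonics of degree $0,1,2$ are the integrals of $1,t,g(t)$ against $|x-y|^{-2b}d\Ha^k(y)$. Under the normalization of this measure, $(1-t)/2$ has the Beta distribution with parameters $(\frac k2-b,\frac k2)$. It follows that
\[
\frac{\lambda_0}{\lambda_1}=\frac{k-b}b,\qquad\frac{\lambda_2}{\lambda_1}=\frac{1+b}{k+1-b},\qquad M_s(T_0)=\lambda_1\Ha^k(\Sigma).
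\]
The components of $V$ are spherical harmonics of degree $2$. Moreover $|V|$ is the length of the tangential gradient of $v$, so $|V|^2$ has mean $2(k+1)$. Thus the first term of \eqref{second} equals $2(k+1)\lambda_2\Ha^k(\Sigma)$.

The mean of $(v(x)-v(y))^2$ over the pairs with $x\cdot y=t$ is $2(1-g(t))=\frac{2(k+1)}k(1-t^2)$, while $|x-y|^2=2(1-t)$. So the second term in the parentheses of \eqref{second} can be replaced by
\[
-b\,\frac{k+1}k\,(t+t^2)=-\frac bk\big(1+(k+1)t+kg(t)\big).
\]
Therefore \eqref{second}, divided by $M_s(T_0)$, equals
\[
(2k+2-b)\frac{\lambda_2}{\lambda_1}-\frac bk\Big(\frac{\lambda_0}{\lambda_1}+k+1\Big)=\frac{(k+1)(1+b)}{k+1-b}.
\]
Recalling the value of $b$, we obtain
\begin{equation}\label{massvar}
M_s(T_\e)=M_s(T_0)\Big(1+(k+1)\frac{k+1+s}{k+3-s}\,\e^2+O(\e^4)\Big).
\end{equation}

\noindent Step 3: {\it Comparison.}
By \eqref{fillvar} and \eqref{massvar}, the ratio $\Fill/E_s^{\,p}$ is larger at $T_\e$ than at $T_0$ for all small $\e\ne0$, provided that $p\,(k+1+s)<k+3-s$. This condition is equivalent to
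\[
s^2-(3k+5)s+2(k+1)>0,
\]
that is, to $s<s_k$. The polynomial is positive at $\frac12$ and negative at $\frac23$, so $\frac12<s_k<\frac23$.
\end{proof}

\section*{Conclusions}

For integer cycles of any dimension and codimension, the fractional mass has the four properties of the fractional perimeter recalled in the Introduction: approximation by regular objects, an isoperimetric inequality, compactness, and $\Gamma$-convergence. In particular it controls the flat norm, and the elements of $\I_s$ are admissible boundary data for the Plateau problem.

We have not determined $\gamma_{s,d}$ for fixed $s$ and $d\ge k+2$. Theorem \ref{limitconst} suggests that round spheres may be exactly optimal when $s$ is close to $1$, but we do not prove this. By Theorem \ref{breaking}, such a result cannot extend below $s_k$. We also do not claim that the power of $s$ in \eqref{isoineq} is optimal as $s\to0$.

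\end{document}
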